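\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{ques}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A jump of the profile function]{A jump of the profile function on closed symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\varepsilon>0$ we construct a closed symplectic $4$-manifold and a single pair of smooth $[0,1]$-valued functions on it which lies within uniform distance $\varepsilon$ of pairs with arbitrarily small Poisson bracket, but at the largest possible distance, $1/2$, from the Poisson commuting pairs. Thus the profile function can be discontinuous at zero, which answers a question of Buhovsky, Entov and Polterovich. A discontinuity also occurs on almost every linear symplectic $4$-torus. On an arbitrary symplectic manifold of dimension greater than $2$, we strengthen Buhovsky's gap theorem by adding bounds on all derivatives.
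\end{abstract}

\maketitle

\section{Introduction and results}

Although the Poisson bracket is defined through derivatives, its uniform norm is lower semi-continuous under uniform convergence~\cite{CV,EP}. The cost of reducing the bracket of a pair $f,g\in C_c^\infty(M)$ on a symplectic manifold $(M,\omega)$ is recorded by the \emph{profile function} of Buhovsky, Entov and Polterovich~\cite{BEP},
$$ \rho_{f,g}(s)=\inf\big\{\|F-f\|+\|G-g\| \;\big|\; F,G\in C_c^\infty(M),\ \|\{F,G\}\|\leqslant s\big\}, $$
where $\|\cdot\|$ is the uniform norm. It is non-increasing, and continuous for $s>0$. The value $\rho_{f,g}(0)$ is the distance to the commuting pairs, and it is at most $1/2$ when $f,g$ take values in $[0,1]$.

Zapolsky~\cite{Z} proved that on a closed surface $\rho_{f,g}(0)\leqslant C\|\{f,g\}\|^{1/2}$. Answering a question of Polterovich, Buhovsky~\cite{B} showed that no such estimate holds when $\dim M>2$: for all $0<p<q$ he found a pair with $\|f\|=\|g\|=1$, $\|\{f,g\}\|=q$ and
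\begin{equation}\label{E:B}
\frac12-\frac{s}{2p}\leqslant\rho_{f,g}(s)\leqslant\frac12-\frac{s}{2q}\qquad\text{for } s\in[0,q].
\end{equation}
These profiles fall arbitrarily steeply from the value $1/2$, but the pair changes with $q$, and each individual profile is continuous. Whether the gap can be seen on one fixed pair is the first of the two questions below.

To state the second, call a pair $F,G\in C_c^\infty(M)$ \emph{admissible} for compact sets $X_0,X_1,Y_0,Y_1$ if $F|_{X_0}\leqslant0$, $F|_{X_1}\geqslant1$, $G|_{Y_0}\leqslant0$ and $G|_{Y_1}\geqslant1$. The infimum of $\|\{F,G\}\|$ over admissible pairs is denoted by $pb_4(X_0,X_1,Y_0,Y_1)$.

\begin{ques}[{\cite[Section 1.3]{BEP}}]\label{Q}
Let $(M,\omega)$ be closed.
\begin{enumerate}
\item[(a)] Is $\rho_{f,g}$ continuous at $0$ for every pair $f,g$?
\item[(b)] If $pb_4(X_0,X_1,Y_0,Y_1)=0$, are there admissible pairs $F,G$ with $\rho_{F,G}(0)$ arbitrarily small?
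\end{enumerate}
\end{ques}

Both answers are positive on surfaces~\cite{BEP,Z}. To our knowledge both questions have remained open in higher dimensions. Our main result is the following.

\begin{theorem}\label{T:main}
For every $\varepsilon>0$ there is a closed symplectic $4$-manifold $(M,\omega)$ with the following property. For every $q>0$ there are smooth functions $f,g:M\to[0,1]$ with $\|f\|=\|g\|=1$ and $\|\{f,g\}\|=q$, such that
$$ \rho_{f,g}(0)=\frac12\qquad\text{and}\qquad \rho_{f,g}(s)\leqslant\varepsilon\quad\text{for all } s>0. $$
Moreover, $M$ contains compact sets with $pb_4(X_0,X_1,Y_0,Y_1)=0$ such that $\rho_{F,G}(0)\geqslant1/2$ for every admissible pair $F,G$.
\end{theorem}

So the steep descent in~\eqref{E:B} becomes a jump, of almost the full height.

\begin{corollary}
Both parts of Question~\ref{Q} have a negative answer.
\end{corollary}

The manifold in Theorem~\ref{T:main} is diffeomorphic to $\T^2\times\Sigma$, where the genus of the surface $\Sigma$ depends on $\varepsilon$. A jump of a definite size occurs much more widely. We call an embedded $3$-torus in a symplectic $4$-manifold \emph{irrational} if $\omega$ restricts to it as a form with constant, rationally independent coefficients.

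\begin{theorem}\label{T:torus}
Let $(M,\omega)$ be a symplectic $4$-manifold containing an irrational $3$-torus. Then there are $f,g\in C_c^\infty(M)$ with $\|f\|=\|g\|=1$ such that $\rho_{f,g}(0)=1$ and $\rho_{f,g}(s)\leqslant2/3$ for all $s>0$.
\end{theorem}

This applies to $\T^4$ with almost every constant symplectic form. Such hypersurfaces go back to Zehnder~\cite{Ze}; see Usher~\cite{U} for ways of producing them in other closed manifolds. In higher dimensions we get a version of Theorem~\ref{T:main} for tuples, where distance means the maximum of the uniform distances between components.

\begin{corollary}\label{C:tuples}
For all $n\geqslant2$ and $\varepsilon>0$ there is an $n$-tuple of smooth $[0,1]$-valued functions on a closed symplectic $2n$-manifold which lies within $\varepsilon$ of $n$-tuples with arbitrarily small pairwise brackets, and at distance $1/2$ from the set of pairwise commuting $n$-tuples.
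\end{corollary}

Our last result strengthens the theorem of~\cite{B} on every manifold to which it applies. The construction in~\cite{B} comes with no estimates on derivatives, and we supply them.

\begin{theorem}\label{T:derivatives}
Let $(M,\omega)$ have dimension $2n>2$. Fix a Darboux chart and $\gamma\in(0,1)$. There are constants $C_k$ such that for every sufficiently small $q>0$ there are smooth $f,g:M\to[0,1]$, compactly supported in the chart, with $\|f\|=\|g\|=1$ and $\|\{f,g\}\|=q$, which satisfy~\eqref{E:B} with $p=\gamma q$ and, in the coordinates of the chart,
$$ \|f\|_{C^k},\ \|g\|_{C^k}\leqslant C_k\,q^{-k/(2n-2)}\qquad\text{for all } k\geqslant 1. $$
\end{theorem}

Multiplying these functions by $q^{1/(2n-2)}/C_1$, we get pairs with $C^1$-norm at most $1$ and arbitrarily small non-zero bracket for which $\rho_{f,g}(0)\geqslant c\|\{f,g\}\|^{1/(2n)}$. Thus even under a $C^1$ bound, no estimate of Zapolsky's type can hold with an exponent larger than $1/\dim M$.

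The lower bound in~\eqref{E:B} comes from the positivity of $pb_4$, which also obstructs pairs with a small bracket. Theorems~\ref{T:main} and~\ref{T:torus} need an obstruction that sees only exact commutativity, and their proofs use no pseudo-holomorphic curves. In dimension four, a compact regular fibre of a commuting pair consists of tori of zero symplectic area. We build a region with a homology class that is not a sum of such tori, although it is the difference of two symplectic tori of arbitrarily small area.

Several ingredients come from earlier work. Collapsing the target onto a grid is the method of~\cite{Z}. The description of Poisson bracket invariants by homotopy classes of circle-valued maps is due to Ganor~\cite{Ga}. Dickstein~\cite{D} recently used circle-valued functions with rationally independent constant brackets to rule out a quantitative non-displaceable fibre theorem on irrational tori, and the same kind of functions is our source of small brackets. Theorem~\ref{T:derivatives} is obtained by combining the argument of~\cite{B} with a more economical embedding.

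\begin{remark}
Our proof of the jump for pairs uses both $\dim M=4$ and the irrationality of $[\omega]$. We do not know whether either can be dropped. Nor do we know whether a uniform limit of pairs whose brackets tend to zero is always a uniform limit of commuting pairs.
\end{remark}

\section{Proofs}

We write $S^1=\R/\Z$ and $e(u)=\exp(2\pi iu)$. The coordinates on $\T^2=S^1\times S^1$ are $x,y$, and $\D\subset\mathbb{C}=\R^2$ is the closed unit disc. For a smooth map $\Phi=(F,G):M\to\R^2$ put $J(\Phi)=\{F,G\}$. Then $J(\Phi)$ vanishes wherever $d\Phi$ has rank at most one, and for a smooth map $\lambda$ of the plane we have $J(\lambda\circ\Phi)=((\det d\lambda)\circ\Phi)\,J(\Phi)$.

We begin with a topological lemma.

\begin{lemma}\label{L:wall}
There are an open set $O\subset\T^2\times(-1,1)$ and a non-empty compact set $H\subset O$ such that:
\begin{enumerate}
\item[(a)] The coordinates $x,y$ have real-valued lifts on $O$.
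\item[(b)] If $u:\T^2\to(\T^2\times\R)\setminus H$ is continuous and its projection to $\T^2$ has degree zero, then $u$ is null-homologous in $(\T^2\times\R)\setminus H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the coordinate on $\R$, and put $T_\pm=\T^2\times\{\pm1\}$. The annuli $A_1=\{x=0,\,|t|\leqslant1\}$ and $A_2=\{y=0,\,|t|\leqslant1\}$ meet in a segment $I$. Add a handle to each $A_i$ inside a small ball, the two balls being disjoint from each other, from $T_\pm$, and from the other annulus. This gives embedded oriented surfaces $S_1,S_2$ of genus one, which we take to be piecewise linear. Put
$$ K=T_-\cup T_+\cup S_1\cup S_2,\qquad K'=K\cup\{|t|\geqslant1\}. $$
Let $O$ be the complement of $K'$, and let $H$ be the complement of a thin open regular neighborhood of $K'$. Since $S_i$ is homologous to $A_i$ relative to the boundary, a loop in $O$ has zero intersection number with $A_1$ and $A_2$. This proves (a).

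The complement of $H$ deformation retracts to $K$, so in (b) we may assume that $u$ maps to $K$. The space $K_0=T_-\cup I\cup T_+$ is aspherical, with fundamental group $\Z^2*\Z^2$. Cutting $S_i$ along $I$ gives a torus with one hole. Its boundary is attached to $K_0$ along a product of non-trivial elements of the two free factors, which has infinite order. Hence $K$ is a graph of aspherical spaces with $\pi_1$-injective edge maps, and is aspherical~\cite[Theorem~1B.11]{H}. Its fundamental group is the torsion-free amalgam
$$ \Gamma=F_2*_{\Z}(\Z^2*\Z^2)*_{\Z}F_2, $$
where in each free group $F_2$ the edge group is generated by the commutator of a basis.

Let $\Gamma$ act on its Bass--Serre tree~\cite{S}. The commutator generates a maximal cyclic subgroup of $F_2$, and such a subgroup is malnormal. So a non-trivial element of $\Gamma$ cannot fix two edges meeting at a vertex of type $F_2$, and its fixed set has diameter at most $2$.

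Now let $\Lambda\subset\Gamma$ be isomorphic to $\Z^2$. Some non-trivial element of $\Lambda$ fixes a vertex. Indeed, if an element of $\Lambda$ fixes no vertex, then $\Lambda$ preserves its axis, and $\Z^2$ cannot act faithfully on a simplicial line. The fixed set of a non-trivial element of $\Lambda$ is bounded and $\Lambda$-invariant, so $\Lambda$ fixes a vertex. As $F_2$ contains no $\Z^2$, the group $\Lambda$ is conjugate into $\Z^2*\Z^2$, and by Kurosh's theorem into one of the two factors.

Thus if $u$ is $\pi_1$-injective, then by asphericity it is homotopic to a $\pi_1$-injective map into $T_-$ or $T_+$, and its projection to $\T^2$ has non-zero degree. Under the assumption of (b), the image of $\pi_1(\T^2)$ is therefore trivial or infinite cyclic. Then $u$ factors up to homotopy through a circle, and is null-homologous.
\end{proof}

From now on we fix $O$ and $H$, a point $(z_0,t_0)\in H$, and a smooth function $\eta:\T^2\times\R\to[0,1]$ which has compact support in $O$ and equals $1$ on $H$. The next lemma is the obstruction to commutativity.

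\begin{lemma}\label{L:obstruction}
Let $\Sigma$ be a compact oriented surface, possibly with boundary, and let $\omega$ be a symplectic form on $X=\T^2\times\Sigma$ such that
\begin{equation}\label{E:area}
\text{every class of zero area in $H_2(X;\Z)$ projects to $0\in H_2(\T^2;\Z)$.}
\end{equation}
Let $t:\Sigma\to\R$ be smooth, with no critical values in $[-1,1]$ and with $|t|>1$ on $\partial\Sigma$. Put
$$ N=\{(z,w)\in X\mid(z,t(w))\in H\}\cup\partial X,\qquad S=\{z_0\}\times\{t\geqslant t_0\}, $$
so that $\partial S\subset N$. Then:
\begin{enumerate}
\item[(a)] Every smooth map $\T^2\to X\setminus N$ of zero area has zero intersection number with $S$.
\item[(b)] If $\Phi:X\to\R^2$ is smooth, $o\notin\Phi(N)$, and $\Phi|_{\partial S}$ has non-zero total winding number about $o$, then $J(\Phi)\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Composing the given map with $(z,w)\mapsto(z,t(w))$, we get a map $u:\T^2\to(\T^2\times\R)\setminus H$. By~\eqref{E:area} and Lemma~\ref{L:wall}(b), it is null-homologous there. So it has zero intersection number with the ray $\{z_0\}\times[t_0,\infty)$, whose endpoint lies in $H$. Up to sign, this is the intersection number of the given map with $S$: both equal the local degree at $z_0$ of the projection to $\T^2$, restricted to the part of the torus where $t>t_0$.

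(b) Suppose that $J(\Phi)\equiv0$. By Sard's theorem we may move $o$ slightly and assume that it is a regular value. Then $C=\Phi^{-1}(o)$ is a closed oriented surface in $X\setminus N$, and $C\cdot S$ equals the winding number up to sign. The Hamiltonian vector fields of the two components of $\Phi$ form a frame of $TC$ on which $\omega$ vanishes. Hence every component of $C$ is a Lagrangian torus, and (a) gives $C\cdot S=0$, a contradiction.
\end{proof}

The following lemma shows that this obstruction disappears once an arbitrarily small bracket is allowed.

\begin{lemma}\label{L:flex}
Let $Z=\T^2\times S^1\times[-3,3]$, with coordinates $(x,y,\theta,t)$, carry a symplectic form with constant coefficients for which the tori $\{t=\mathrm{const}\}$ are irrational. Regard $\eta=\eta(x,y,t)$ as a function on $Z$. Then for every $c\in\Z$ there are smooth maps $\Psi:Z\to\D$, with $\|J(\Psi)\|$ arbitrarily small, such that
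$$ \Psi=e(c\theta)\ \text{ near }\partial Z,\qquad \Psi=e((c+1)\theta)\ \text{ near }\supp\eta. $$
\end{lemma}

\begin{proof}
Fix a smooth map $\varphi:S^1\to S^1$ of degree one which equals $0$ near $0$. Fix a smooth $\tau:[-3,3]\to[0,1]$ which equals $1$ for $|t|\leqslant3/2$ and $0$ for $|t|\geqslant2$. Define
$$ \chi:S^1\times[-3,3]\to\D,\qquad\chi(u,t)=1-\tau(t)+\tau(t)\,e(\varphi(u)). $$
If we identify $S^1\setminus\{0\}$ with $(0,1)$, the closure $E$ of $\{|\chi|<1\}$ is a compact subset of $(0,1)\times\{3/2\leqslant|t|\leqslant2\}$.

The brackets of the coordinates of $Z$ are constants. The Hamiltonian vector field of $t$ spans the kernel of $\omega$ on $\{t=\mathrm{const}\}$. So $\{x,t\}$, $\{y,t\}$, $\{\theta,t\}$ are, up to a common non-zero factor, the coefficients of $dy\wedge d\theta$, $d\theta\wedge dx$, $dx\wedge dy$ in $\omega$, and they are rationally independent. We can therefore choose $k,l\in\Z$ such that for
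$$ \xi=\theta+kx+ly:Z\to S^1 $$
the constant $\delta=\{\xi,t\}$ is non-zero and as small as we wish.

Put $\alpha_1=-\{\theta,t\}/\delta$ and $\alpha_2=\{\theta,\xi\}/\delta$. The locally defined function $\theta'=\theta+\alpha_1\xi+\alpha_2t$ commutes with both $\xi$ and $t$. Choose a smooth $h:S^1\times[-3,3]\to\R$, with compact support in $(0,1)\times\{1<|t|<3\}$, which equals $\alpha_1u+\alpha_2t$ near $E$. By Lemma~\ref{L:wall}(a), the circle-valued function $\varphi(\xi)-\theta$ has a real-valued lift $\zeta$ on $\{(x,y,t)\in O\}$. Choose $\eta_1\in C_c^\infty(O)$ equal to $1$ near $\supp\eta$, and set
$$ \Psi=\chi(\xi,t)\cdot e\big(c\theta+c\,h(\xi,t)-\eta_1\zeta\big). $$
Near $\partial Z$ we have $\chi=1$ and $h=\eta_1=0$. Near $\supp\eta$ we have $\chi(\xi,t)=e(\theta+\zeta)$, $h=0$ and $\eta_1=1$. So $\Psi$ has the required values on these sets.

At a point where $|\chi(\xi,t)|=1$, the function $|\Psi|$ attains its maximum, so $d\Psi$ has rank at most one and $J(\Psi)=0$. Near any other point, $\Psi=\chi(\xi,t)\,e(c\theta')$. The only non-zero bracket among $\xi,t,\theta'$ is that of $\xi$ and $t$, and multiplication by $e(c\theta')$ has determinant one. Hence $J(\Psi)=\delta\cdot(\det d\chi)(\xi,t)$ there. Altogether $\|J(\Psi)\|\leqslant|\delta|\,\|\det d\chi\|$, and $\chi$ does not depend on $\delta$.
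\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{The target.} Choose an integer $m\geqslant2/\varepsilon$. Divide the square $Q=[0,1]^2$, with centre $o$, into squares $Q_1,\dots,Q_{m^2}$ of side $1/m$. Let $\lambda_0:\R\to[0,1]$ be smooth, non-decreasing, and equal to $i/m$ near $i/m$ for $i=0,\dots,m$. Put $\lambda=\lambda_0\times\lambda_0:\R^2\to Q$. Then $\lambda(Q_j)\subset Q_j$, and $\det d\lambda$ is supported in the union of the interiors of the $Q_j$.

Choose smooth closed discs $D_j\subset\operatorname{int}Q_j$ whose interiors cover this support, and a round disc $D_0$ with $Q\subset\operatorname{int}D_0$. Put
$$ P=D_0\setminus\bigcup_{j\geqslant1}\operatorname{int}D_j. $$
Then $\det d\lambda=0$ on $P$, and $\lambda$ maps $\partial D_0$ onto $\partial Q$ with degree one. For $j\geqslant0$ fix an orientation preserving diffeomorphism $\iota_j:\D\to D_j$. For $j\geqslant1$ fix a smooth path $w_j:[0,1]\to P$ from $\iota_j(1)$ to a point of $\partial D_0$.

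\smallskip
\emph{The manifold.} Take two copies $P_\pm$ of $P$ and cylinders $C_j=S^1\times[-3,3]$, $0\leqslant j\leqslant m^2$, with coordinates $(\theta,t)$. Glue $(\theta,\pm3)\in C_j$ to $\iota_j(e(\theta))\in P_\pm$. The result is a closed orientable surface $\Sigma$ of genus $m^2$. Extend $t$ to a smooth function on $\Sigma$ with $\pm t\geqslant3$ on $P_\pm$. Let $r:\Sigma\to P$ be a smooth map which equals $\iota_j(e(\theta))$ on $C_j$, and which maps $P_\pm$ onto $P$ by collapsing a collar to the boundary.

Since $P$ is a disc with holes, there is a smooth map $P\to S^1$ sending $\iota_j(e(\theta))$ to $\theta$ for all $j\geqslant1$. Composing it with $r$, we get a closed $1$-form $a$ on $\Sigma$ with integer periods which equals $d\theta$ on $C_j$ for $j\geqslant1$. Choose $\mu,\nu>0$ with $1,\mu,\nu$ rationally independent, and an area form $\sigma$ on $\Sigma$ of total area $\mu$ which is a constant multiple of $d\theta\wedge dt$ on each $C_j$. Define
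$$ M=\T^2\times\Sigma,\qquad\omega=dx\wedge dy+\sigma+a\wedge(\mu\,dx+\nu\,dy). $$
This form is closed and $\omega^2=2\,dx\wedge dy\wedge\sigma$, so it is symplectic. An integral class which projects to $d\,[\T^2]$ has area in $d+\mu\Z+\nu\Z$, so~\eqref{E:area} holds. Let $N$ and $S$ be as in Lemma~\ref{L:obstruction}. Each $Z_j=\T^2\times C_j$ with $j\geqslant1$ satisfies the assumptions of Lemma~\ref{L:flex}.

\smallskip
\emph{The functions.} For each $j\geqslant1$ take a map $\Psi_j:Z_j\to\D$ from Lemma~\ref{L:flex} with $c=-1$. Its complex conjugate $\overline{\Psi}_j$ equals $e(\theta)$ near $\partial Z_j$ and $1$ near $\supp\eta$. Therefore the formulas
$$ \Phi=\begin{cases}
\lambda\circ r&\text{outside }Z_1\cup\dots\cup Z_{m^2},\\
\lambda\circ\iota_j\circ\overline{\Psi}_j&\text{on }Z_j\setminus\supp\eta,\ j\geqslant1,\\
\lambda\circ w_j\circ\eta&\text{near }\supp\eta\text{ in }Z_j,\ j\geqslant1
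\end{cases} $$
define a smooth map $\Phi:M\to Q$. Let $\mathcal F$ be the family of maps obtained from all choices of the $\Psi_j$. It has three properties.
\begin{enumerate}
\item[(i)] $\inf_{\Phi\in\mathcal F}\|J(\Phi)\|=0$. Indeed, $J(\Phi)=0$ in the first and third cases, and $|J(\Phi)|\leqslant\|\det d(\lambda\circ\iota_j)\|\,\|J(\Psi_j)\|$ in the second.
\item[(ii)] Any two members of $\mathcal F$ differ by at most $1/m$ in each component. Indeed, they can differ only on the sets $Z_j\setminus\supp\eta$, $j\geqslant1$, where both take values in $Q_j$.
\item[(iii)] All members of $\mathcal F$ agree on $N$, map it onto $\partial Q$, and have winding number $\pm1$ about $o$ along $\partial S$. Indeed, on the part of $N$ over $C_0$ they equal $\lambda(\iota_0(e(\theta)))$, and on $N\cap Z_j$, $j\geqslant1$, they equal the constant $\lambda(w_j(1))\in\partial Q$.
\end{enumerate}

Given $q>0$, choose $\Phi\in\mathcal F$ with $\|J(\Phi)\|<q$. As $\lambda$ vanishes near $(0,0)\in\operatorname{int}P$, all members of $\mathcal F$ vanish on a common open ball $U\subset\T^2\times P_+$. Take $f_0,g_0\in C_c^\infty(U)$ with values in $[0,1/m]$ and $\|\{f_0,g_0\}\|=q$; such a pair is obtained by scaling down a rapidly oscillating one. Put $(f,g)=\Phi+(f_0,g_0)$. Then $f,g$ take values in $[0,1]$, $\|f\|=\|g\|=1$ and $\|\{f,g\}\|=q$. Each component of $(f,g)$ is still within $1/m$ of the corresponding component of every member of $\mathcal F$. By (i),
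$$ \rho_{f,g}(s)\leqslant2/m\leqslant\varepsilon\qquad\text{for all }s>0. $$

For $i=0,1$ put $X_i=N\cap\{f=i\}$ and $Y_i=N\cap\{g=i\}$. By (iii) these four sets cover $N$, and every member of $\mathcal F$ is admissible for them. So $pb_4(X_0,X_1,Y_0,Y_1)=0$.

Let $F,G$ be any admissible pair, and let $F',G'$ be smooth with $\|F'-F\|<1/2$ and $\|G'-G\|<1/2$. Then $F'<1/2$ on $X_0$, $F'>1/2$ on $X_1$, $G'<1/2$ on $Y_0$ and $G'>1/2$ on $Y_1$. Hence the linear homotopy from $\Phi$ to $(F',G')$ avoids $o$ on $N$. By (iii) and Lemma~\ref{L:obstruction}(b), $F'$ and $G'$ do not commute. Thus $\rho_{F,G}(0)\geqslant1/2$. This applies to $f,g$, and comparison with the commuting pair $(1/2,g)$ gives $\rho_{f,g}(0)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:torus}]
The restriction of $\omega$ to a closed hypersurface determines $\omega$ near it up to symplectomorphism~\cite{Go}. After rescaling the normal coordinate, we may therefore identify a neighborhood of the given torus with $\T^2\times S^1\times[-5,5]$, carrying a symplectic form with constant coefficients. Let $Z$ be its part where $|t|\leqslant3$. We write $|\cdot|_1$ for the $\ell^1$-norm on $\R^2$.

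Choose smooth maps $b,v:S^1\to[-1,1]^2$ and $\beta:S^1\to[0,1]$ as follows. The loop $b$ runs once around $\{|\cdot|_1=1\}$, has $b(0)=(1,0)$, and pauses for a while at each of the four vertices. While $b$ runs along an edge, $\beta=0$ and $v$ is the corner $(\pm1,\pm1)$ in the same quadrant. During a pause, first $\beta$ rises to $1$, then $v$ moves to the next corner along a side of $[-1,1]^2$, and then $\beta$ returns to $0$. Put
$$ B=(1+\beta)b+v. $$
Along the edges $|B|_1=3$. During the pause at $(1,0)$, the point $B$ is either $(2+\beta,\pm1)$ or lies in $\{3\}\times[-1,1]$, and the other pauses are symmetric. So $|B|_1\geqslant3$ everywhere, and both components of $B$ have norm $3$. Since $\langle v,b\rangle=1$, we have $\langle B,b\rangle>0$, so $B$ winds once about the origin.

Let $\psi:\R\to[0,3]$ be smooth, with compact support in $\{3<|t|<5\}$ and $\psi(\pm4)=3$. Define
$$ \Phi=(f,g)=\eta\,B(\theta)+(\psi(t),0), $$
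extended by zero to $M$. Then $\|f\|=\|g\|=3$. We show that $\rho_{f,g}(0)=3$ and $\rho_{f,g}(s)\leqslant2$ for all $s>0$. The theorem follows on dividing $f$ and $g$ by $3$.

Apply Lemma~\ref{L:obstruction} with $\Sigma=S^1\times[-4,4]$. Condition~\eqref{E:area} holds because only the zero class has zero area. On $N$ we have $|\Phi|_1\geqslant3$, and the winding number of $\Phi|_{\partial S}$ about the origin is $\pm1$. If $\|F-f\|+\|G-g\|<3$, the linear homotopy from $\Phi$ to $(F,G)$ avoids the origin on $N$, so $F$ and $G$ do not commute. As $(0,g)$ is a commuting pair, $\rho_{f,g}(0)=3$.

For the upper bound, fix a smooth $\hat b:\D\to[-1,1]^2$ with $\hat b(e(\theta))=b(\theta)$. Fix a smooth $\psi_1:\R\to[0,1]$ with compact support in $(-5,5)$ which equals $1$ near $[-3,3]$. Take $\Psi$ from Lemma~\ref{L:flex} with $c=0$, and put
$$ \Phi'=\begin{cases}
(1+\eta\beta(\theta))\,b(\theta)&\text{near }\supp\eta,\\
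\hat b\circ\Psi&\text{on }Z\setminus\supp\eta,\\
(\psi(t)+\psi_1(t),0)&\text{for }3\leqslant|t|\leqslant5,
\end{cases} $$
extended by zero. This map is smooth and compactly supported. In the first and third cases its values lie in the union of $\{|\cdot|_1=1\}$ and the coordinate axes, so its rank is at most one. Hence $\|J(\Phi')\|\leqslant\|\det d\hat b\|\,\|J(\Psi)\|$, which is arbitrarily small. In the three cases, $\Phi-\Phi'$ equals respectively
$$ \eta v-(1-\eta)b,\qquad-\hat b\circ\Psi,\qquad(-\psi_1,0). $$
All of these lie in $[-1,1]^2$. Therefore $\rho_{f,g}(s)\leqslant2$ for all $s>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:tuples}]
We keep the notation of the proof of Theorem~\ref{T:main}. On $M\times(S^2)^{n-2}$, with a split symplectic form, consider the tuple $(f,g,h_1,\dots,h_{n-2})$, where $h_i$ is the height function on the $i$-th sphere with range $[0,1]$. Replacing $(f,g)$ by members of $\mathcal F$ gives tuples within $\varepsilon$ with arbitrarily small brackets. The constant tuple $\hat o=(1/2,\dots,1/2)$ is at distance $1/2$.

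Suppose that a commuting tuple $\hat\Phi$ is at distance less than $1/2$. Let $A$ be the sphere without its poles, and put $W=(M\setminus N)\times A^{n-2}$. The linear homotopy between the two tuples avoids $\hat o$ outside $W$. Hence $\hat\Phi$ has degree $\pm1$ over $\hat o$ on the product $\hat S$ of $S$ with $n-2$ meridians. So a regular fibre over a point near $\hat o$ has a component $L\subset W$ with $L\cdot\hat S\neq0$. By the Arnold--Liouville theorem, $L$ is a Lagrangian $n$-torus.

Let $\kappa\in H^2(M\setminus N;\Z)$ be the class given by intersection with $S$, and let $a_i\in H^1(W;\Z)$ be the class of the longitude on the $i$-th sphere. Then $\kappa\cup a_1\cup\dots\cup a_{n-2}$ is non-zero on $L$. In the torus $L$, the Poincar\'e dual of $a_1\cup\dots\cup a_{n-2}$ is a multiple of the class of a two-dimensional subtorus $T$, so $\kappa(T)\neq0$. But $T$ is isotropic and the area form of $A$ is exact, so the projection of $T$ to $M\setminus N$ has zero area. This contradicts Lemma~\ref{L:obstruction}(a).
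\end{proof}

For Theorem~\ref{T:derivatives} we need the following known computation, which extends Proposition~1.21 of~\cite{BEP}, and an embedding lemma.

\begin{proposition}[{\cite[Lemma 2.4]{B}}]\label{P:pb4}
Let $a_1,a_2,a_3,a_4$ be the consecutive sides of a rectangle of area $A$ in $\R^2$, and let $L$ be the zero section of $T^*\T^{n-1}$. Then in $\R^2\times T^*\T^{n-1}$ we have $pb_4(a_1\times L,a_3\times L,a_2\times L,a_4\times L)=1/A$.
\end{proposition}

\begin{lemma}\label{L:tube}
There is $\delta>0$ such that for every integer $m\geqslant2$ the box $(0,m^{2n})\times(-\delta,\delta)^{2n-1}$ embeds symplectically in the cube $(0,m)^{2n}$, with the derivatives of each positive order of the inverse map bounded independently of $m$.
\end{lemma}

\begin{proof}
For each of the $4n$ signed standard basis vectors $\mathbf v$, fix a unitary map $A_{\mathbf v}$ taking the first basis vector to $\mathbf v$. For each ordered pair of distinct facets of the unit cube, choose an embedded arc, parametrized by $[0,1]$, which joins their centres through the interior. We require it to have constant unit velocities $\mathbf v,\mathbf v'$, normal to the facets, near its two ends.

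For small $\delta$ this arc extends to a symplectic embedding of $[0,1]\times[-\delta,\delta]^{2n-1}$ in the cube which agrees near the ends with translates of $A_{\mathbf v}$ and $A_{\mathbf v'}$, and meets the boundary of the cube only at the ends. Indeed, the linear symplectic maps fixing a non-zero vector form a connected group, so the velocity extends to a symplectic frame along the arc with the prescribed values near the ends. This gives a smooth embedding which is symplectic along the arc and near the ends. The relative Moser argument makes it symplectic on a thinner box.

Order the $m^{2n}$ unit cubes of $[0,m]^{2n}$ so that consecutive cubes share a facet, and concatenate translates of these embeddings. The bounds hold because there are only finitely many models.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:derivatives}]
We first recall the model of~\cite{B} and its estimate. Choose compactly supported smooth $u,v:\R\to[0,1]$ with $u(0)=0$, $u(1)=1$, $q_0:=\|u'\|^2\leqslant1/\gamma$, and $v=1$ near $[0,1]\cup\supp u$. Let $R\geqslant2$ be such that $\supp v\subset(-R,R)$. Let $h:\R^2\to[0,1]$ be smooth, supported in $\{1/2<|z|<2\}$, and equal to $1$ on the unit circle. For $\ell,w>0$, in the coordinates $z_i=(x_i,y_i)$, put
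$$ f=u\Big(\frac{x_1}{\ell}\Big)v\Big(\frac{y_1}{w}\Big)\prod_{i=2}^nh\Big(\frac{z_i}{w}\Big),\qquad
g=v\Big(\frac{x_1}{\ell}\Big)u\Big(\frac{y_1}{w}\Big)\prod_{i=2}^nh\Big(\frac{z_i}{w}\Big). $$
These functions have norm $1$, are supported in $V_{\ell,w}=(-R\ell,R\ell)\times(-Rw,Rw)^{2n-1}$, and satisfy $\|\{f,g\}\|=q_0/(\ell w)$.

Suppose that $q_0/(\ell w)=q$ and that $V_{\ell,w}$ is symplectically embedded in $M$, and extend $f,g$ by zero. We check~\eqref{E:B} with $p=\gamma q$. For the upper bound, keep $g$ and replace $f$ by $\frac12+\frac sq(f-\frac12)$, multiplied by a cut-off function equal to $1$ near the supports of $f$ and $g$.

For the lower bound, let $\|F-f\|<\alpha$ and $\|G-g\|<\beta$ with $\alpha+\beta<1/2$. Compose $F$ with a smooth $1$-Lipschitz function which vanishes on $[-\|F-f\|,\|F-f\|]$ and moves points by at most $\alpha$. The result $F'$ vanishes wherever $f$ does, and is at least $1-2\alpha$ where $f=1$. Define $G'$ in the same way. Both are compactly supported in the product of $\R^2$ with the annuli $\{w/2<|z_i|<2w\}$. This product embeds symplectically in $\R^2\times T^*\T^{n-1}$, with the product of the circles $\{|z_i|=w\}$ going to the zero section. Proposition~\ref{P:pb4}, applied to the rectangle $[0,\ell]\times[0,w]$, gives
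$$ \|\{F,G\}\|\geqslant\|\{F',G'\}\|\geqslant\frac{(1-2\alpha)(1-2\beta)}{\ell w}\geqslant(1-2\alpha-2\beta)\,\gamma q. $$
Letting $\alpha\to\|F-f\|$ and $\beta\to\|G-g\|$, we obtain the lower bound in~\eqref{E:B}.

It remains to choose the parameters and the embedding. Let the chart contain a cube of side $d$, let $\delta$ be as in Lemma~\ref{L:tube}, and put $w_0=\delta/R$. For small $q$ let $m$ be the least positive integer with
$$ m^{2n-2}\geqslant\frac{2Rq_0}{d^2w_0\,q},\qquad\text{and put}\qquad\ell_0=\frac{q_0m^2}{d^2w_0\,q}. $$
Then $m\leqslant Cq^{-1/(2n-2)}$, $\ell_0\geqslant1$ and $2R\ell_0\leqslant m^{2n}$. By Lemma~\ref{L:tube}, the box $V_{\ell_0,w_0}$ embeds in $(0,m)^{2n}$. Since $w_0$ is fixed and $\ell_0\geqslant1$, the push-forwards of the model functions have all derivatives bounded independently of $q$.

Now conjugate this embedding by the dilation with ratio $d/m$. We get a symplectic embedding of $V_{\ell,w}$ in the chart, where $\ell=\ell_0d/m$ and $w=w_0d/m$, so that $q_0/(\ell w)=q$. The dilation multiplies derivatives of order $k$ by $(m/d)^k$, which is at most a constant times $q^{-k/(2n-2)}$.
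\end{proof}

\end{document}
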